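# Cauchy-characteristic extraction without free characteristic initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cauchy-characteristic extraction (CCE) computes the gravitational news from worldtube data and from data on a first null cone. Existing codes estimate the cone data, and grid refinement does not reduce the resulting error. We continue the worldtube outward along the initial Cauchy slice and start the characteristic evolution at a distant sphere of radius $L$. For the full nonlinear vacuum equations, without symmetry, we prove that the error in the news is $O(L^{-\eta})$ when the Cauchy data approach Schwarzschild data like $r^{-\eta}$, with $\eta>1/2$. For $\eta>1$ the error in the asymptotic shear is $O(L^{1-\eta})$. The additional evolution has length $O(\log L)$ in its natural time variable. A linearized quadrupole wave attains both rates, and shows that no prescription based on worldtube data alone can converge in general. The results concern the continuum problem; no simulations are reported.

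## I. Introduction

Gravitational waveforms are defined at future null infinity $\mathcal I^+$, while Cauchy simulations cover a finite region. CCE bridges the gap by feeding the Cauchy metric on a timelike worldtube to a characteristic evolution [1]. Babiuc, Szilágyi, Hawke and Zlochower [2] implemented it for the nonlinear equations in three dimensions. Their tests showed second order convergence and a news function independent of the worldtube radius. Spectral codes have since reduced the discretization error greatly [3]. The characteristic equations are only weakly hyperbolic in their usual form [4], but energy estimates are now available for them [5,6].

One source of error has survived these developments. The characteristic evolution needs the angular metric function $J$ on its first null cone, and the worldtube does not supply it. In [2] these data were set to zero. Later work imposed $\Psi_0=0$ [7], fitted a linearized solution [8], or matched one radial derivative at the worldtube [3]. The best current prescription, due to Da Re et al. [9], matches two radial derivatives and solves for consistent angular coordinates. It removes the dominant transient in binary black hole waveforms, but its authors describe the specification of $J$ as necessarily approximate. Hyperboloidal extraction has the same difficulty [10].

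The missing information is contained in the Cauchy initial data. Winicour [11] notes that the mismatch arises because the first cone enters their domain of dependence. In this work we use the initial slice itself as a spacelike continuation of the worldtube, so that the characteristic evolution computes its own initial data. The remaining freedom is moved to a sphere of radius $L$, and we prove that its effect on the waveform vanishes at a definite rate as $L\to\infty$. To our knowledge this is the first prescription for CCE initial data that is proved to converge to the exact waveform.

Existence of the spacetime near spatial infinity is known [12–15], with decay $\eta>1/2$ going back to Bieri [14]. Luk, Oh and Warnick [16] recently proved it in a Newman-Unti gauge. We obtain it for our foliation as a by-product and do not claim it as new. Our estimate uses Friedrich's symmetric hyperbolic treatment of the Newman-Penrose equations [17], with weights in the spirit of [18,19]. The new results are the extraction method and its error bounds.

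Sec. II fixes notation. Sec. III gives the algorithm and states the theorem, which is proved in Sec. IV. Sec. V treats non-radiative and radiative examples analytically.

## II. Notation, geometry and metrics

Let $(g_{ij},K_{ij})$ be smooth vacuum Cauchy data. We call their maximal development the *exact solution* and assume the following decay.

**(A)** There are $\eta>1/2$ and spherically symmetric vacuum data $(g^S,K^S)$, possibly flat, such that for all $j$
$$\partial^j(g^S-\delta)=O(|x|^{-1-j}),\qquad \partial^jK^S=O(|x|^{-2-j}),$$
$$\partial^j(g-g^S)=O(|x|^{-\eta-j}),\qquad \partial^j(K-K^S)=O(|x|^{-\eta-1-j}).$$

Bowen-York puncture data with zero total momentum have $\eta=2$.

The extended worldtube has two parts, whose spheres are labeled by $u$:
$$\Gamma_0=\{t=0,\ |x|\ge R\},\quad u=-|x|;\qquad \Gamma_1=\{|x|=R,\ 0\le t\le T\},\quad u=t-R .$$
Here $\Gamma_1$ is the usual timelike worldtube. Let $C_u$ be the outgoing null hypersurface from the sphere $u$. The two parts share the *corner cone* $C_{-R}$.

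On each part we use Newman-Unti coordinates [20]. The angles are constant along the rays, and $r$ is the affine parameter of $l^a=\nabla^au$, with $r=|x|$ on the worldtube. The null tetrad is parallel along $l$. On the worldtube, $m$ is tangent to the spheres and is obtained from the unit sphere dyad $q$, $q\cdot\bar q=1$, by the positive symmetric map that normalizes it. Then $\kappa=\epsilon=\pi=0$, $\rho$ is real, $\tau=\bar\alpha+\beta$, and
$$D=\partial_r,\qquad \Delta=\partial_u+U\partial_r+X\cdot\nabla,\qquad \delta=\omega\partial_r+\xi\cdot\nabla .$$
From here on $\nabla$ is the unit sphere covariant derivative on spin-weighted fields. Its connection is subtracted from $\alpha,\beta,\gamma$, which makes these fields globally defined and leaves the form of the equations unchanged. The radial equations are [20]
$$
\begin{aligned}
D\rho&=\rho^2+|\sigma|^2,& D\sigma&=2\rho\sigma+\Psi_0,& D\xi&=\rho\xi+\sigma\bar\xi,\\
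D\alpha&=\rho\alpha+\bar\sigma\beta,& D\beta&=\rho\beta+\sigma\alpha+\Psi_1,& D\omega&=\rho\omega+\sigma\bar\omega-\tau,\\
D\mu&=\rho\mu+\sigma\lambda+\Psi_2,& D\lambda&=\rho\lambda+\bar\sigma\mu,& DX&=2\,\mathrm{Re}(\tau\bar\xi),\\
D\gamma&=\tau\alpha+\bar\tau\beta+\Psi_2,& D\nu&=\tau\lambda+\bar\tau\mu+\Psi_3,& DU&=2\,\mathrm{Re}(\tau\bar\omega-\gamma).
\end{aligned}\tag{2.1}
$$
The Bianchi identities, for $k=0,\dots,3$, are
$$
\begin{aligned}
\Delta\Psi_k-\delta\Psi_{k+1}&=k\nu\Psi_{k-1}+\big((4-2k)\gamma-(k+1)\mu\big)\Psi_k\\&\quad-\big((4-k)\tau+(2-2k)\beta\big)\Psi_{k+1}+(3-k)\sigma\Psi_{k+2},\\
D\Psi_{k+1}-\bar\delta\Psi_k&=(4-k)\rho\Psi_{k+1}-(4-2k)\alpha\Psi_k-k\lambda\Psi_{k-1}.
\end{aligned}\tag{2.2}
$$
Where $\rho<0$ the area radius increases with $r$, so the metric can be put in the Bondi-Sachs form used by the codes. The field $J$ is an algebraic function of $\xi$.

Fix $p$ with $1/2<p<\min(\eta,1)$. Set $a=-u$ on the cones from $\Gamma_0$ and $a=T-R+1-u$ on those from $\Gamma_1$. Let $s=-\log a$ and $y=a/r$. Define scaled variables by
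$$
\begin{gathered}
r\rho=-1+y^p\hat\rho,\qquad r\sigma=y^p\hat\sigma,\qquad r\mu=-\tfrac12+y^{p-1}\hat\mu,\qquad r\lambda=y^{p-1}\hat\lambda,\\
r\xi=q+e,\qquad(\hat\alpha,\hat\beta,\hat\tau)=r(\alpha,\beta,\tau),\qquad(\hat\gamma,\hat X,\hat\nu)=a(\gamma,X,\nu),\\
\hat U=y(U+\tfrac12),\qquad \psi_k=y^{k/2-p}\,r^2\Psi_k .
\end{gathered}
$$
Write $w=(\hat\rho,\hat\sigma,\hat\mu,\hat\lambda,e,\hat\alpha,\hat\beta,\hat\gamma,\hat X,\hat\nu,\omega,\hat U)$ and $W=(w,\psi)$. Minkowski space is $W=0$.

Let $Z$ denote $\hat D=r\partial_r$ or a rotation generator. On a sphere and on a cone, respectively, put
$$|f|_N^2=\sum_{|I|\le N}\|Z^If\|^2_{L^2(S^2)},\qquad \|W\|_N=\sup_r|w|_N+\Big(\int|\psi|_N^2\,\frac{dr}r\Big)^{1/2}.$$
Our second assumption says that the exact solution has a waveform to extract.

**(B)** On bounded ranges of $u\le T-R$, the exact solution admits these coordinates out to $r=\infty$, with $\rho<0$ and with every $\|W\|_N$ bounded.

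This holds if the cones are expanding and free of caustics and $\mathcal I^+$ is smooth, as CCE normally assumes. It requires neither peeling nor smallness. The proof uses (B) only for $u\ge-R_0$, with $R_0$ a fixed large radius.

## III. The CCE algorithm

Choose a large radius $L$.

1. **Start.** On $C_{-L}$ prescribe any smooth $\Psi_0$ that has the exact Taylor series at $r=L$, vanishes for $r\ge2L$, and obeys $|r^2\Psi_0|_N\le C_NL^{-\eta}$ for all $N$. The radial equations then give $J$.
2. **Sweep.** Evolve from $u=-L$ to $u=-R$, with inner boundary data on $\Gamma_0$ computed from $(g_{ij},K_{ij})$. Since $\Gamma_0$ is spacelike, $\partial_rJ$ is imposed there along with the usual boundary values. The worldtube transformation of [2] already computes this quantity.
3. **Extract.** Use the resulting $J$ on $C_{-R}$ as initial data for ordinary CCE on $\Gamma_1$.

The Taylor series in step 1 is determined by the Cauchy data at $|x|=L$. It vanishes for spherically symmetric data, so by (A) its scaled coefficients are $O(L^{-\eta})$. Borel's lemma then provides a suitable $\Psi_0$.

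Let $W_L$ be the vacuum solution with these starting data that agrees with the exact solution near the worldtube. It solves the Bondi-Sachs equations with the boundary data of steps 2 and 3. We write $\mathcal N$ for the news and $\sigma^0$ for the asymptotic shear of the cones, both defined in Sec. IV B.

**Theorem.** *Assume (A) and (B), and fix $j\ge0$. For all large $L$, the solution $W_L$ exists and is smooth for $-L\le u\le T-R$, out to $r=\infty$, with $\rho<0$. There are constants $c,C>0$, independent of $L$, with the following properties.*

*(i) $W_L$ equals the exact solution outside the causal future of $C_{-L}$, and this future lies in $r\ge cL$.*

*(ii) On the corner cone the error in $J$ vanishes for $r\le cL$. It is at most $CL^{-\eta}$ in $C^j(S^2)$ for all $r$.*

*(iii) For a suitable Lorentz frame at $\mathcal I^+$, and for $-R\le u\le T-R$,*
$$\|\mathcal N_L-\mathcal N\|_{C^j(S^2)}\le CL^{-\eta}.$$

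*(iv) If $\eta>1$, then on the same range $\|\sigma_L^0-\sigma^0\|_{C^j(S^2)}\le CL^{1-\eta}$.*

The proof also bounds the scaled variables uniformly in $L$. The sweep has length $\log(L/R)$ in the time $s$. An error $\varepsilon$ in the news is therefore reached with a sweep of length $\eta^{-1}\log(1/\varepsilon)+O(1)$.

## IV. The characteristic evolution and the news

### A. The evolution

In scaled variables, (2.1) becomes
$$
\begin{aligned}
\hat D\hat\rho&=-(1-p)\hat\rho+y^p(\hat\rho^2+|\hat\sigma|^2),\\
\hat D\hat\sigma&=-(1-p)\hat\sigma+\psi_0+2y^p\hat\rho\hat\sigma,\\
\hat D\hat\mu&=-(1-p)\hat\mu+\psi_2-\tfrac y2\hat\rho+y^p(\hat\rho\hat\mu+\hat\sigma\hat\lambda),\\
\hat D\hat\lambda&=-(1-p)\hat\lambda-\tfrac y2\bar{\hat\sigma}+y^p(\hat\rho\hat\lambda+\bar{\hat\sigma}\hat\mu),\\
\hat De&=y^p\big(\hat\rho(q+e)+\hat\sigma(\bar q+\bar e)\big),\\
\hat D\hat\alpha&=y^p(\hat\rho\hat\alpha+\bar{\hat\sigma}\hat\beta),\\
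\hat D\hat\beta&=y^p(\hat\rho\hat\beta+\hat\sigma\hat\alpha)+y^{p-1/2}\psi_1,\\
\hat D\hat\gamma&=y(\hat\tau\hat\alpha+\bar{\hat\tau}\hat\beta)+y^p\psi_2,\\
\hat D\hat X&=2y\,\mathrm{Re}\big(\hat\tau(\bar q+\bar e)\big),\\
\hat D\hat\nu&=-\tfrac y2\bar{\hat\tau}+y^p(\hat\tau\hat\lambda+\bar{\hat\tau}\hat\mu)+y^{p-1/2}\psi_3,\\
\hat D\omega&=-\omega-\hat\tau+y^p(\hat\rho\omega+\hat\sigma\bar\omega),\\
\hat D\hat U&=-\hat U-2\,\mathrm{Re}\,\hat\gamma+2y\,\mathrm{Re}(\hat\tau\bar\omega).
\end{aligned}\tag{4.1}
$$
Put $n_k=2+p-k/2$ and
$$\hat\Delta=a\Delta=\partial_s+(\hat U-\tfrac y2)\hat D+\hat X\cdot\nabla,\qquad \hat\delta=r\delta=\omega\hat D+(q+e)\cdot\nabla .$$
Then (2.2) becomes
$$(\hat\Delta-p+\tfrac k2)\psi_k-\sqrt y\,\hat\delta\psi_{k+1}=\big(n_k\hat U+(4-2k)\hat\gamma\big)\psi_k+\sqrt y\,G_k,\tag{4.2}$$
$$(\hat D+\tfrac{5-k}2-p)\psi_{k+1}-\sqrt y\,\bar{\hat\delta}\psi_k=\sqrt y\,H_k,\tag{4.3}$$
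where
$$
\begin{aligned}
G_k&=\big(\tfrac{k+1-n_k}2\sqrt y-(k+1)y^{p-1/2}\hat\mu\big)\psi_k+k\hat\nu\psi_{k-1}\\
&\quad-\big(n_{k+1}\omega+(4-k)\hat\tau+(2-2k)\hat\beta\big)\psi_{k+1}+(3-k)y^{p-1/2}\hat\sigma\psi_{k+2},\\
H_k&=y^{p-1/2}\big((4-k)\hat\rho\psi_{k+1}-k\hat\lambda\psi_{k-1}\big)-\big(n_k\bar\omega+(4-2k)\hat\alpha\big)\psi_k .
\end{aligned}
$$
Because $p>1/2$, no negative power of $y$ occurs. Because $p<1$, the constant in (4.3) is positive.

Consider two smooth vacuum solutions $W$ and $W^\circ$ on a region
$$s_0\le s\le s_1,\qquad a/y_0\le r\le r_+(s),\qquad 0<y_0\le1 .$$
Brackets denote differences, as in $[w]=w-w^\circ$. We require the outer boundary to be spacelike or null for $W$, in the sense that
$$-\frac{d\log r_+}{ds}\ge\frac y2-\hat U+y|\omega|^2.\tag{4.4}$$
For $N\ge4$ define the following functions of $s$:
$$f=\|W^\circ\|_{N+1},\qquad V=\sup_r|[w]|_N,\qquad E=\sum_{k\le3}\int|[\psi_k]|_N^2\frac{dr}r .$$
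Let $B$ be the value of $|[w]|_N+|[\psi]|_N$ on the inner boundary, and let $a_0=e^{-s_0}$.

**Lemma 1.** *If $f+V\le\Lambda$ and $\int(f+V)\,ds\le\Lambda$, then*
$$a^{2p}\big(V^2+\|[W]\|_{N-1}^2\big)\le C\Big(a_0^{2p}E(s_0)+a^{2p}B^2+\int_{s_0}^sa^{2p}B^2\,ds'\Big),$$
*where $C$ depends only on $N$, $p$ and $\Lambda$.*

*Proof.* Sobolev embedding on $S^2$ gives $|h_1h_2|_N\le C|h_1|_N|h_2|_N$. For $|I|\le N$, the commutator of $Z^I$ with $h_1Z$, applied to $h_2$, has the same bound in $L^2(S^2)$. Write $\chi=[\psi]$ and $\chi'=(\chi_0,\dots,\chi_3)$.

The system (4.1) has the form $\hat Dw=-Aw+M\psi+y^{p-1/2}F$ with constant $A$ and $M$. For $t\ge0$ the matrix $e^{-tA}$ is bounded, and $e^{-tA}M$ decays like $e^{-(1-p)t}$. The function $F$ is a polynomial in $w$ plus a linear function of $\psi_1,\psi_2,\psi_3$, with nonnegative powers of $y$ as coefficients. The factor $y^{p-1/2}$ lies in $L^1\cap L^2(dr/r)$. Duhamel's formula and Gronwall's inequality, applied to $Z^I[w]$, give
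$$V\le C(B+E^{1/2}).\tag{4.5}$$

Next subtract the Bianchi equations of the two solutions, keeping the operators of $W$ on the left, and apply $Z^I$. The fields $\chi^I_k=Z^I\chi_k$ satisfy (4.2) and (4.3) with right sides $\mathcal R$ and $\mathcal S$ obeying, on each sphere,
$$
\begin{aligned}
|\mathcal R|_0&\le C\big((f+V)|\chi'|_N+\sqrt y\,|\chi|_N+V|\psi^\circ|_{N+1}\big),\\
|\mathcal S|_0&\le C\sqrt y\,\big(|\chi|_N+V|\psi^\circ|_{N+1}\big).
\end{aligned}
$$
In particular, $\chi_4$ always comes with a factor $\sqrt y$.

Multiply the two equations by $2\Theta\bar\chi^I_k$ and $2\Theta\bar\chi^I_{k+1}$, where $\Theta=a^{2p}e^{2K\sqrt y}$, and add the real parts. The principal terms are $\Theta$ times
$$\hat\Delta|\chi^I_k|^2+\hat D|\chi^I_{k+1}|^2-2\sqrt y\,\mathrm{Re}\,\hat\delta(\bar\chi^I_k\chi^I_{k+1}).$$
Integrate by parts with the measure $ds\,(dr/r)\,d\Omega$, using
$$\hat\Delta\log\Theta=-2p-K\sqrt y\,(1+\hat U-\tfrac y2),\qquad \hat D\log\Theta=-K\sqrt y,\qquad\hat\delta\log\Theta=-K\sqrt y\,\omega .$$
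The term $-2p$ cancels the contribution of $-p$ in (4.2). The other constants in (4.2) and (4.3) have the favorable sign. The terms in $K$ contribute $\Theta$ times
$$
\begin{aligned}
&K\sqrt y\,\big((1+\hat U-\tfrac y2)|\chi^I_k|^2+|\chi^I_{k+1}|^2\big)-2Ky\,\mathrm{Re}(\omega\bar\chi^I_k\chi^I_{k+1})\\
&\qquad\ge\tfrac12K\sqrt y\,\big(|\chi^I_k|^2+|\chi^I_{k+1}|^2\big)-CK(f+V)|\chi^I_k|^2 .
\end{aligned}
$$
After summing over $k$ and $I$, this controls $\sqrt y\,|\chi|_N^2$ for all five components. Choose $K=K(N,p,\Lambda)$ to absorb every error of that form, including those from the divergences of $\hat\Delta$ and $\sqrt y\,\hat\delta$. The remaining divergence terms are bounded by $C(f+V)|\chi'|_N^2$.

The outer flux is nonnegative by (4.4), and the inner flux is at most $C\Theta B^2$. The weighted energy $\tilde E=\int\Theta|\chi'|_N^2\,dr/r$ is comparable to $a^{2p}E$ and satisfies
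$$\frac{d\tilde E}{ds}\le C(f+V)\tilde E+Ca^{2p}(fV^2+B^2).$$
Inserting (4.5) and applying Gronwall's inequality bounds $E$ and $V$.

Finally, (4.3) with $k=3$ is a radial equation for $\chi_4$ with damping rate $1-p$. It gives $\int|\chi_4|_{N-1}^2\,dr/r\le C(E+V^2+B^2)$. ∎

**Continuation.** We use the following theorem of Luk [21]. Smooth characteristic data that satisfy the constraints on finite pieces of an outgoing and an ingoing null hypersurface, meeting in a sphere, have a unique smooth vacuum development in a future neighborhood of the whole outgoing piece.

Suppose a solution is known for $s<s_1$ in a compact region as above, with the norms of Lemma 1 bounded. Suppose also that near the inner boundary it belongs to a given smooth vacuum spacetime. For $N\ge5$ the estimates above, with $W^\circ=0$, are linear in the norms of order $N$. Their coefficients are integrable in $s$ by the estimate of order $N-1$. Hence all $Z$ derivatives stay bounded.

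Equation (4.2) then bounds $\partial_s\psi_k$ for $k\le3$. The $s$ derivatives of (4.1) and (4.3) bound $\partial_sw$ and $\partial_s\psi_4$, and iteration bounds all derivatives. The tetrad stays nondegenerate because $D\log|\xi\wedge\bar\xi|=2\rho$. So the solution extends smoothly to $s=s_1$.

Apply Luk's theorem to this last cone and to the ingoing null hypersurface that leaves its inner sphere in the given spacetime. The pieces join smoothly, since their transverse derivatives solve the same transport equations with the same data. Thus the solution continues as long as the norms of Lemma 1 stay bounded.

### B. The news

Lemma 1 loses a power of $L$. The next lemma recovers it by working on a single cone. For $r\ge r_0\ge R$ put $z=r_0/r$, $P=r\rho+1$, $S=r\sigma$, $\Phi_k=r^2\Psi_k$ and
$$v=\big(z^{-p}P,\ z^{-p}S,\ z^{-p}\Phi_1,\ z^{-p}\Phi_2,\ \omega;\ \ r\xi,\ \hat\alpha,\ \hat\beta,\ r\mu,\ r\lambda,\ \Phi_3,\ X\big).$$

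**Lemma 2.** *Suppose that, in the norm $|\cdot|_{N+3}$, the fields $z^{-p}(P,S,\Phi_0)$ are bounded by $\Lambda$ for $r\ge r_0$, and $v$ is bounded by $\Lambda$ at $r_0$. Then $|v|_N\le C$. The last eight entries of $v$ converge as $r\to\infty$, and their $\hat D$ derivatives tend to zero. If two such solutions have the same Taylor series at $r_0$, then*
$$|[v]|_N\le C\sup_r|z^{-p}[\Phi_0]|_{N+3}.$$
*The constant $C$ is independent of $r_0$.*

*Proof.* Equations (2.1) and (2.2) give
$$\hat DP=-P+P^2+|S|^2,\qquad\hat DS=-S+2PS+\Phi_0,$$
$$(\hat D+2-k)\Phi_{k+1}=(4-k)P\Phi_{k+1}+\big(\bar{\hat\delta}-2\bar\omega-(4-2k)\hat\alpha\big)\Phi_k-k\,r\lambda\,\Phi_{k-1}.$$
Solve in the order
$$(P,S),\qquad r\xi,\qquad(\hat\alpha,\hat\beta,\omega,\Phi_1),\qquad(r\mu,r\lambda,\Phi_2),\qquad(\Phi_3,X).$$
Each block after the first is linear in its own unknowns. One derivative is lost for each of $\Phi_1,\Phi_2,\Phi_3$.

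The first five entries of $v$ are damped, at the rates $1-p$, $1-p$, $2-p$, $1-p$ and $1$. Apart from terms with a factor $z^p$, they are driven by $z^{-p}\Phi_0$, by earlier blocks and by undamped entries. The only exception is that $\omega$, itself driven by $\hat\tau$, drives $z^{-p}\Phi_1$. The equations for the seven undamped entries have a factor $z^p$ in every term on the right.

Within each block, bound the damped entries by the running supremum of the undamped ones. Then apply Gronwall's inequality with the integrable factor $z^p$. This bounds $v$ and its $Z$ derivatives. The difference of two solutions obeys a linear system of the same form, with zero data and with source $z^{-p}[\Phi_0]$, so the same argument applies to it.

The undamped entries converge because their $\hat D$ derivatives are $O(z^p)$. The claim for $\omega$ follows from $\hat D(\omega+\hat\tau)=-(\omega+\hat\tau)+O(z^p)$. ∎

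Let $\xi^\infty,\alpha^\infty,\lambda^\infty,\omega^\infty,X^\infty$ be the limits of $r\xi,r\alpha,r\lambda,\omega,X$. The cut of $\mathcal I^+$ carries the metric $h$ whose inverse is $2\,\mathrm{Re}(\xi^\infty\otimes\bar\xi^\infty)$. It is nondegenerate because $P$ is integrable in $dr/r$.

Choose $\phi>0$ on the corner cone so that $\phi^{-2}h$ is a unit round metric. This choice is the Lorentz frame. At later times $\phi$ is fixed by transporting the round metric along the generators $\partial_u+X^\infty$, as in [2]. This transport preserves the conformal class of $h$, by the commutator of $\Delta$ with $\delta$ and the fact that $\lambda\to0$.

The spheres $\phi r=\text{const}$ are asymptotically round. They are tangent to $m+bl$ with $b=-\omega-r\xi\cdot\nabla\log\phi$. The news is the limit of their radius times their ingoing shear [12]. The corresponding null rotation replaces $\lambda$ by $\lambda+\bar\delta\bar b+2\alpha\bar b+\rho\bar b^2+\bar bD\bar b$, so
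$$\mathcal N=\phi^2\big(\lambda^\infty+\bar\xi^\infty\cdot\nabla\bar b^\infty+2\alpha^\infty\bar b^\infty-(\bar b^\infty)^2\big),\qquad\sigma^0=\phi\lim_{r\to\infty}r^2\sigma .\tag{4.6}$$
In a Bondi frame this reduces to $\mathcal N=\partial_u\bar\sigma^0$, the usual news up to conventions of sign and conjugation.

### C. Proof of the theorem

Only finitely many orders $N$, depending on $j$, are needed. We take $R_0$ large enough for all of them.

*Step 1: the exact solution near spatial infinity.* Take $a=-u$, $y_0=1$ and $W^\circ=0$. Since $\Gamma_0$ is spacelike, the $Z$ derivatives of $W$ on it are smooth functions of finitely many derivatives of the rescaled data $(g(ax),aK(ax))$ at $|x|=1$. They vanish for flat data. Hence $B\le Ca^{-\eta'}$, where $\eta'=\min(\eta,1)>p$.

Work on the triangle $R_0\le a\le a_0$, $a\le r\le a_0^{1/4}a^{3/4}$. Near its tip the solution exists by the local Cauchy problem, and $E(s_0)=0$. As long as $V$ is small and $\int V\,ds\le1$, condition (4.4) holds and Lemma 1 gives
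$$V+\|W\|_{N-1}\le Ca^{-\eta'}.\tag{4.7}$$
For large $R_0$ this improves both assumptions, so the solution fills the triangle. Letting $a_0\to\infty$ gives (4.7) on the complete cones $u\le-R_0$.

The same holds for the development $W^S$ of $(g^S,K^S)$. Apply Lemma 1 again with $W^\circ=W^S$, for which $B\le Ca^{-\eta}$. Since $\psi_0^S=0$ by symmetry,
$$\|W-W^S\|_N\le Ca^{-\eta},\qquad\int|\psi_0|_N^2\,\frac{dr}r\le Ca^{-2\eta}.\tag{4.8}$$
By (4.7) and (B), the norm $f$ of the exact solution is bounded and integrable in $s$ on each part of the worldtube.

*Step 2: the region influenced by the starting cone.* A future causal vector not parallel to $l$ is a positive multiple of $n+\mathsf al+\bar{\mathsf b}m+\mathsf b\bar m$ with $\mathsf a\ge|\mathsf b|^2$. So along causal curves of the exact solution, for $u\le-R$,
$$\frac{dr}{du}\ge U-|\omega|^2\ge-\frac12-Cf\,\frac ra .$$
The function $\mathcal F(u)=C\int_{-\infty}^uf\,du'/a$ is bounded and tends to zero as $u\to-\infty$. A curve starting on $C_{-L}$ therefore has
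$$e^{\mathcal F}r\ge L-\frac12\int_{-L}^{-R}e^{\mathcal F}du=\frac L2-o(L).$$
On the bounded range $-R\le u\le T-R$ we have $|U|+|\omega|^2\le Cr$, so $r$ decreases by at most a fixed factor. Thus the causal future of $C_{-L}$ lies in $r\ge cL$. By causal uniqueness, the solution constructed below equals the exact one outside this future. This gives (i).

*Step 3: the starting cone.* From now on brackets denote $W_L-W$. By step 1 of the algorithm and (4.8), $[\psi_0]$ and its $Z$ derivatives are $O(L^{-\eta})$ in $L^2(dr/r)$. By Sobolev embedding in $\log r$, the same holds in the supremum norm.

The equations for $P$ and $S$ have small data and a small source, so they are solvable out to $r=\infty$. The other radial equations are linear. Lemma 2 with $r_0=L$ gives
$$[\Phi_1],\,[\Phi_2]=O(L^{-\eta}y^p),\qquad[\Phi_3]=O(L^{-\eta}).$$
Hence $[\psi_k]=O(L^{-\eta}y^{1/2})$ for $k=1,2,3$, and $E(s_0)\le CL^{-2\eta}$. The radial estimate (4.5), applied on growing intervals of $r$, gives $V(s_0)\le CL^{-\eta}$.

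*Step 4: existence of $W_L$.* Luk's theorem starts the evolution, and the matching of Taylor series makes it join the exact solution smoothly. Apply Lemma 1 with the exact solution as $W^\circ$, so that $B=0$. Take $r_+=\Lambda_+a^{c_+}$, with $c_+$ large enough for (4.4) and $\Lambda_+$ arbitrarily large. As long as $V\le1$ and $\int V\,ds\le1$,
$$V+\|[W]\|_{N-1}\le CL^{-\eta}(L/a)^p.\tag{4.9}$$
Since $\eta>p$, the right side and its integral in $s$ are small for large $L$. The bootstrap closes, and letting $\Lambda_+\to\infty$ gives $W_L$ up to the corner cone.

On that cone the gauges of $\Gamma_0$ and $\Gamma_1$ differ by a boost $l\to\mathsf A\,l$. The function $\mathsf A>0$ depends only on the angles and is the same for both solutions. It changes $r-R$ to $(r-R)/\mathsf A$ and $\Psi_k$ to $\mathsf A^{2-k}\Psi_k$. These changes act boundedly on $E$.

Now apply Lemma 1 with $a=T-R+1-u$ and a fixed $y_0$ so small that the inner boundary lies outside $\Gamma_1$. By Step 2, again $B=0$. So $W_L$ exists up to $u=T-R$ and satisfies (4.9).

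In $r\ge cL$ the quantity $y^p\hat\rho$ is small, because either $a$ is large or $y$ is small. Hence $\rho<0$ there, and elsewhere $\rho<0$ by (B).

*Step 5: the news.* Fix $u\in[-R,T-R]$. Lemma 2, applied to the exact solution from a fixed radius, shows that its hypotheses also hold with $r_0=cL$, uniformly in $L$ and $u$. By (4.9) they hold for $W_L$ as well, and
$$|[\Phi_0]|_{N+3}=|y^p[\psi_0]|_{N+3}\le CL^{-\eta}(L/r)^p .$$
The two solutions agree for $r\le r_0$. Lemma 2 therefore gives $|[v]|_N\le CL^{-\eta}$. This proves (ii), and it bounds the errors in $\xi^\infty,\alpha^\infty,\lambda^\infty,\omega^\infty$ and $X^\infty$.

It remains to compare the factors $\phi$. Consider the map that sends a diffeomorphism and a conformal factor to the corresponding image of the round metric. Its linearization is onto in Hölder spaces, because $S^2$ has no transverse traceless tensors. By the implicit function theorem we can choose $\phi_L=\phi+O(L^{-\eta})$ on the corner cone.

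The flows of $\partial_u+X^\infty$ for the two solutions differ by $O(L^{-\eta})$ over a bounded time. So the bound on $\phi_L-\phi$ persists, with any fixed number of angular derivatives. Equation (4.6) now gives (iii).

*Step 6: the shear.* Let $\eta>1$ and choose $1<p'<\min(\eta,p+\frac12)$. By (4.2) with $k=0$, the field $\zeta=y^{p-p'}\psi_0=y^{-p'}\Phi_0$ satisfies
$$(\hat\Delta-p')\zeta=\big((2+p')\hat U+4\hat\gamma\big)\zeta+Q,$$
$$Q=y^{p-p'+1/2}\big(\hat\delta\psi_1+G_0+\tfrac12(p-p')\sqrt y\,\psi_0\big).$$
The power of $y$ in $Q$ is positive, so $Q$ is controlled by norms already estimated. The same is true of the terms $yZ^I\zeta$ that arise from commutation and integration by parts.

For two solutions put $\mathcal E=\int|[\zeta]|_N^2\,dr/r$. The energy identity for this transport equation, with weight $a^{2p'}$, gives
$$\frac{d}{ds}(a^{2p'}\mathcal E)\le Ca^{2p'}\Big((f+V)\,\mathcal E+\big(1+\|\zeta^\circ\|\big)\|[W]\|_{N+1}\,\mathcal E^{1/2}+B^2\Big),$$
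where $\|\zeta^\circ\|^2=\int|\zeta^\circ|_{N+1}^2\,dr/r$.

First compare the exact solution with $W^S$, for which $\zeta^\circ=0$. By (4.8), $\|\zeta\|\le Ca^{-\eta}$ for $a\ge R_0$. Comparison with flat space keeps $\|\zeta\|$ finite on the remaining bounded range of $u$.

Then compare $W_L$ with the exact solution. Initially $\mathcal E^{1/2}\le CL^{-\eta}$. By (4.9) and $p'>p$, it follows that $\mathcal E^{1/2}\le CL^{-\eta}(L/a)^{p'}$. Hence $[\Phi_0]=O(L^{-\eta}(L/r)^{p'})$.

Now $\partial_r(r^2\sigma)=\Phi_0+2PS$, and Step 5 gives $[PS]=O(L^{-\eta}(L/r)^{2p})$. Both $p'$ and $2p$ exceed one. So $r^2\sigma$ converges, and integration from $r=cL$ gives $[\lim r^2\sigma]=O(L^{1-\eta})$. This proves (iv). ∎

## V. Tests

### A. Non-radiative spacetimes

Suppose the Cauchy data are spherically symmetric for $|x|\ge L$. Then $\Psi_0=0$ is the exact starting value, and the algorithm has no error at finite $L$. This covers the Minkowski test of [2] and its two Schwarzschild tests, since the frame oscillation there begins after $t=0$.

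The same conclusion holds for radiating data that are exactly Schwarzschild outside a compact set [22], once $L$ lies beyond that set.

### B. Linearized quadrupole wave

Linearize about Minkowski space and write $\eth=q\cdot\nabla$, so that $\eth\bar\eth\,{}_2Y_{20}=-2\,{}_2Y_{20}$. From (2.2),
$$\partial_r(r^4\Psi_1)=r^3\bar\eth\Psi_0,\qquad\partial_u\Psi_0=\tfrac12\partial_r\Psi_0+\frac{\Psi_0}{2r}+\frac{\eth\Psi_1}r .$$
For a real multiple of ${}_2Y_{20}$ define moments by $\int r^j\Psi_0\,dr=m_j\,{}_2Y_{20}$. Until the wave reaches the worldtube, integration by parts gives
$$\frac{dm_j}{du}=\Big(\frac{1-j}2-\frac2{4-j}\Big)m_{j-1},\qquad j=0,1,2.$$
That is, $\dot m_0=0$, $\dot m_1=-\frac23m_0$ and $\dot m_2=-\frac32m_1$.

The radial equations give
$$\lambda^\infty=-\tfrac12m_1\,{}_{-2}Y_{20},\qquad\omega^\infty=-\tfrac12m_1\,\bar\eth\,{}_2Y_{20},\qquad\xi^\infty=q+m_1\,{}_2Y_{20}\,\bar q .$$
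The metric $\phi^{-2}h$ is round for $\log\phi=-\frac{\sqrt6}2m_1Y_{20}$. Then (4.6) yields
$$\mathcal N=\big(-\tfrac12-1+3\big)m_1\,{}_{-2}Y_{20}=\tfrac32m_1\,{}_{-2}Y_{20},\qquad\sigma^0=m_2\,{}_2Y_{20}.$$
As a check, direct integration of (2.2) gives $\lim r^2\Psi_3=\frac12m_1\bar\eth^3{}_2Y_{20}$. This equals $-\eth\mathcal N$, as it should.

*The rates are attained.* Take flat Cauchy data and the starting value
$$\Psi_0=L^{-2-\eta}F(r/L)\,{}_2Y_{20}.$$
Here $F$ is smooth and supported in $(1,2)$, with $\int F\,dx=0$ and $\int xF\,dx=\int x^2F\,dx=1$. These data are allowed in step 1 of the algorithm. The exact news is zero, while for large $L$ and bounded $u$
$$\mathcal N_L=\tfrac32L^{-\eta}\,{}_{-2}Y_{20},\qquad\sigma_L^0=-\tfrac12L^{1-\eta}\big(1+O(L^{-1})\big)\,{}_2Y_{20}.$$
So in linearized theory neither exponent can be improved for this class of starting data.

*Worldtube data are not enough.* Place a profile with $m_0=0$ and $m_1\ne0$ on the corner cone, supported in $r>R+T/2$. The solution is exactly flat near $\Gamma_1$, yet its news is a nonzero constant throughout the extraction. A rule that builds $J$ from worldtube data, with matching of any order, cannot distinguish this wave from Minkowski space. It must give the wrong news for one of them.

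## VI. Conclusions

The data on the first null cone of CCE need not be estimated. Continuing the worldtube along the initial slice determines them with an error $O(L^{-\eta})$, and the news inherits this error in the full nonlinear theory. For puncture binaries with zero total momentum, and under assumption (B), the errors are $O(L^{-2})$ in the news and $O(L^{-1})$ in the shear. The sweep takes place before the ordinary extraction and does not alter the Cauchy simulation.

The theorem has definite limits. It concerns exact vacuum solutions, so it does not estimate discretization error or constraint violation. It assumes that the data on $\Gamma_1$ are unaffected by the artificial outer boundary of the Cauchy code. Its constants depend on $T$. Unlike the method of [9], it needs the Cauchy initial data outside the worldtube. We matched the full Taylor series at $|x|=L$ in order to work with smooth solutions, although the constants involve only finitely many derivatives.

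The next step is an implementation on a grid that is uniform in $s$ and graded logarithmically in $r$, as the scaled equations suggest.
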